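\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\MI}{\mathsf{MeanInf}}
\newcommand{\MS}{\mathsf{MeanSup}}
\newcommand{\ER}{\exists\R}
\newcommand{\AR}{\forall\R}
\newcommand{\hd}[1]{\par\smallskip\noindent{\em #1}}
\newcommand{\bd}[1]{\par\smallskip\noindent{\bf #1}}

\title{\bf Concurrent Stochastic Games\\ with Generalized Mean-Payoff Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic games on graphs model reactive systems in an uncertain environment, and a conjunction of mean-payoff conditions expresses several long-run requirements at once. The basic question is whether a finite-memory strategy can satisfy such a generalized mean-payoff objective with a given probability. Chatterjee and Doyen showed that this question is coNP-complete for perfect-information games. We remove the perfect-information hypothesis. For arbitrary concurrent stochastic games, we show that the finite-memory value, value-strategy, and almost-sure problems are decidable, and are complete for the class $\AR$ of the universal theory of the reals. The earlier approach does not apply, because concurrent games are not determined under finite-memory strategies. We replace the memoryless strategy of the opponent by a lexicographic certificate with polynomially many real entries. We also show that the value problem under infinite-memory strategies is in $\AR$, and is $\AR$-complete for mean-payoff-inf objectives.
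\end{abstract}

\section{Introduction}

A controller for a reactive system often has to keep several long-run averages within bounds, for instance throughput and energy use. It has to do so against an adversarial environment and in the presence of random events, and it should be a finite-state machine. We study this synthesis problem for systems in which the controller and the environment act at the same time.

\hd{Concurrent stochastic games.}
In each step of a concurrent stochastic game~\cite{Sha53}, players $\Max$ and $\Min$ choose actions simultaneously. The current state and the two actions determine a reward and the distribution of the next state. Perfect-information games are the special case where only one player has a choice in each state.

\hd{Computational questions.}
A \emph{generalized mean-payoff objective} requires the long-run average of a reward vector to be nonnegative in every dimension. The \emph{value problem} asks whether the supremum of the probabilities that $\Max$ can guarantee is at least a threshold. The \emph{value-strategy problem} asks whether a single strategy guarantees the threshold, and the \emph{almost-sure problem} is its special case with threshold~$1$. The first two problems differ in concurrent games, where optimal strategies need not exist.

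\hd{Previous results.}
\begin{enumerate}
\item \emph{Perfect-information games.} Chatterjee and Doyen~\cite{CD16} proved that the three problems are coNP-complete under finite-memory strategies, extending results on non-stochastic games~\cite{VCD15}. Under infinite-memory strategies they obtained coNP-completeness for $\liminf$ averages, and membership in NP $\cap$ coNP for $\limsup$ averages.
\item \emph{Concurrent games, one dimension.} The value for the \emph{expected} mean payoff exists~\cite{MN81}, and its decision problem was recently placed in $\ER\cap\AR$~\cite{AC26}. Under finite-memory strategies, it is decidable in polynomial time whether the value equals the largest reward~\cite{CI15}.
\item \emph{Concurrent games, several dimensions.} The one-state case is Blackwell's approachability problem~\cite{Bla56}. Its hardness was studied in~\cite{MT09}, and approachability by automata up to an arbitrarily small error in~\cite{LS09}. For stochastic games, criteria for approachability are known under a recurrence assumption~\cite{SS93}, or when it is required from all initial states~\cite{Mil06}.
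\end{enumerate}
To our knowledge, the value problem for concurrent games with generalized mean-payoff objectives was not known to be decidable, with finite or with infinite memory.

\hd{Our contributions.}
The following results hold for all finite concurrent stochastic games.
\begin{enumerate}
\item \emph{Finite memory.} The value, value-strategy, and almost-sure problems are $\AR$-complete (Theorem~\ref{thm:main}). This holds for $\liminf$ and $\limsup$ averages, whether or not $\Min$ has finite memory. So the problems are in PSPACE, and the coNP bound of~\cite{CD16} extends to concurrent games if and only if $\mathrm{NP}=\ER$.
\item \emph{Infinite memory.} The value problem is in $\AR$ for both kinds of averages, and it is $\AR$-complete for $\liminf$ averages (Theorem~\ref{thm:inf}).
\end{enumerate}

\hd{Key technical insights.}
The algorithm of~\cite{CD16} guesses an optimal memoryless strategy of $\Min$. A concurrent game can have finite-memory value~$0$ although every finite-memory strategy of $\Min$ can be beaten with probability~$1$ (Remark~\ref{rem:nodet}). We proceed as follows.
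\begin{itemize}
\item We let $\Min$ respond to the mixed action that $\Max$ is about to use. By compactness, one response works against all finite-memory strategies (Lemma~\ref{lem:combine}).
\item A response is an arbitrary function on a continuum. By repeated separation we replace it with polynomially many linear forms, compared lexicographically (Theorem~\ref{thm:dich}).
\item When separation fails, $\Max$ has to use several mixed actions with exact real frequencies, although his memory is finite and updated deterministically. He uses his own actions as coins, and repays the cost of tossing them through an unbiased estimate with finitely many values (Lemma~\ref{lem:step}).
\end{itemize}

\hd{Related works.}
The finite part of Lemma~\ref{lem:combine} is the edge induction of~\cite{Kop06,VCD15,GK23,CD16}. Our certificates draw on the cycle-detection method of~\cite{KS88}, which was adapted to Markov decision processes in~\cite{CD16}, on perfect half spaces~\cite{CJLS17}, and on lexicographic ranking supermartingales~\cite{ACN18}. The lower bound is a variant, with a gap, of the hardness of the three-player minmax value~\cite{Han19}. The strategy in Section~\ref{sec:inf} combines Blackwell's quadratic potential~\cite{Bla56} with discounted games of varying discount rate, which are also the basis of~\cite{MN81}. Approachability of the \emph{expected} reward vector~\cite{FLP18} is a different problem, which we do not address.

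\section{Definitions}

\bd{Concurrent stochastic games.}
A game $\G$ has a finite set $S$ of states, and nonempty finite action sets $A(s)\subseteq A$ for $\Max$ and $B(s)\subseteq B$ for $\Min$ in each state~$s$. Each triple $(s,a,b)$ has a distribution $\delta(s,a,b)\in\Delta(S)$ and a reward $r(s,a,b)\in[-1,1]^k$. In decision problems these data are rational and written in binary, and $k$ is part of the input. The games of~\cite{CD16} are those where $A(s)$ or $B(s)$ is a singleton for every $s$ and, up to scaling, $r$ is any function of the state.

\bd{Pairs, moves, and drifts.}
A \emph{pair} is $x=(s,p)$ with $p\in\Delta(A(s))$. A \emph{move} is $e=(x,b)=(s,p,b)$ with $b\in B(s)$. We let $\delta(e)=\sum_a p(a)\delta(s,a,b)$ and $r(e)=\sum_a p(a)r(s,a,b)$. The \emph{drift} of $h:S\to\R$ is
\[
\partial h(e)=\sum_{t\in S}\delta(e)(t)\,h(t)-h(s).
\]
We identify $e$ with the vector in $\R^{S\times A\times B}$ that has entry $p(a)$ at $(s,a,b)$ for each $a$, and $0$ elsewhere. Then $\delta$, $r$, and $\partial h$ are linear in $e$. We let $N=|S||A||B|$, and write $\prec$, $\preceq$ for the lexicographic order. The order $\le$ on vectors is componentwise.

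\bd{Plays and strategies.}
A play is a sequence $s_0a_0b_0s_1\cdots$. A strategy maps each finite history to a distribution over the player's available actions. Past actions are observed.\footnote{Plays are written as sequences of states in~\cite{CD16}, but the strategies constructed there also react to the actions of $\Min$.} A \emph{finite-memory} strategy of $\Max$ has a finite set $M$, an initial element of $M$, a next-action function $S\times M\to\Delta(A)$, and a deterministic update function $M\times S\times A\times B\times S\to M$. Finite-memory strategies of $\Min$ are defined in the same way. Strategies $\sigma,\pi$ and a state $s$ define a probability measure $\Prb_s^{\sigma,\pi}$ on plays.

A \emph{response} is a function $\tau$ that maps pairs to available actions of $\Min$. Against a finite-memory strategy $\sigma$, player $\Min$ can track the memory of $\sigma$, compute the current pair $x$, and play $\tau(x)$. This is a pure finite-memory strategy. It yields a Markov chain on $S\times M$ in which every node carries a move.

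\bd{Objectives.}
The objective $\MI$ is the set of plays with $\liminf_n\frac1n\sum_{t<n}r_j(s_t,a_t,b_t)\ge0$ in every dimension $j$. The objective $\MS\supseteq\MI$ is defined with $\limsup$. Both are independent of finite prefixes.

\bd{Value problems.}
A strategy $\sigma$ \emph{guarantees} $\alpha$ from $s$ for an objective $\Omega$ if $\Prb_s^{\sigma,\pi}(\Omega)\ge\alpha$ for all $\pi$. The \emph{value} at $s$ is the supremum of the numbers that can be guaranteed. Given $\G$, $s$, and a rational $\alpha$, the value problem asks whether the value is at least $\alpha$, and the value-strategy problem asks whether some strategy guarantees $\alpha$.

When $\Max$ is restricted to finite memory there are \emph{four variants}: $\Omega$ is $\MI$ or $\MS$, and $\pi$ ranges over all strategies or over finite-memory strategies. We write $v(s)$ for the value in the variant least favorable to $\Max$, which is $\MI$ against all strategies.

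The class $\ER$ consists of the problems that reduce in polynomial time to the existential theory of the reals, and $\AR$ consists of their complements. We have $\mathrm{coNP}\subseteq\AR\subseteq\mathrm{PSPACE}$~\cite{Can88}.

\bd{Markov chains.}
We use the following standard facts about a recurrent class of a finite Markov chain with rewards. The average reward converges almost surely to its stationary mean $\bar r$, called the \emph{mean payoff} of the class. Every drift has stationary mean~$0$. A function whose drift vanishes on the class is constant on it. Finally, the \emph{Poisson equation}
\[
r(q)+\E[H(q')\mid q]-H(q)=\bar r,
\]
where $q'$ is the successor of node $q$, has a solution $H$. Hence the expected total reward up to an integrable stopping time $\theta$ is $\bar r\,\E\theta+H(q_0)-\E H(q_\theta)$.

\bd{Separation lemma.}
We write $\operatorname{ri}C$ for the relative interior of a convex set $C$.

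\begin{lemma}[{\cite[Theorem 20.2]{Roc70}}]\label{lem:sep}
Let $P,C\subseteq\R^k$ be nonempty convex sets, with $P$ polyhedral. If $P\cap\operatorname{ri}C=\emptyset$, then some hyperplane separates $P$ and $C$ and does not contain $C$.
\end{lemma}

\section{A Duality Result for Finite-Memory Strategies}\label{sec:dual}

We define a finite witness for each player, and show that one of the two always exists.

\hd{Controllers.}
Let $D$ be a set of pairs. For each $x\in D$, let $Y(x)$ be a possibly empty set of actions of $\Min$. A \emph{controller for $(D,Y)$} consists of:
\begin{itemize}
\item a finite nonempty set $Q$ of nodes, where each node $q$ has a label $x_q=(s_q,p_q)\in D$;
\item a successor node $q'$ with $s_{q'}=t$, for all $q$, $b\in Y(x_q)$, and $a,t$ with $p_q(a)\delta(s_q,a,b)(t)>0$;
\item a function $H:Q\to\R^k$ with $r(x_q,b)+\E[H(q')\mid q,b]\ge H(q)$ for all $q$ and $b\in Y(x_q)$.
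\end{itemize}
Starting in any node, $\Max$ can follow the controller for as long as $\Min$ plays in $Y$.

\begin{lemma}\label{lem:ctrl}
Against every strategy of $\Min$, almost every play in which a controller is followed forever is in $\MI$.
\end{lemma}

\begin{proof}
Consider the vectors $r(s_t,a_t,b_t)+H(q_{t+1})-H(q_t)$, replaced by $0$ from the first action outside $Y$ onward. They are bounded and have nonnegative conditional expectations. By the strong law for martingale differences, their averages almost surely have nonnegative $\liminf$. The terms in $H$ telescope.
\end{proof}

\hd{Rankings.}
A \emph{level} is given by $U\subseteq S$, $\lambda\in\R^k_{\ge0}$, and $h:S\to\R$. It maps a move $e$ from state $s$ to
\[
\ell(e)=\bigl(-\partial\one_U(e),\ \ \one_U(s)\,\lambda\cdot r(e)+\partial h(e)\bigr)\in\R^2 .
\]
A \emph{ranking} $L$ is a concatenation of at most $N$ levels. It is a linear map on moves.

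\begin{lemma}\label{lem:rank}
Let $L$ be a ranking. Consider a recurrent class of the Markov chain given by a finite-memory strategy and a response. If $L(e)\prec0$ for all moves $e$ of the class, then its mean payoff has a negative component. In particular, $\MS$ fails almost surely in the class.
\end{lemma}

\begin{proof}
Take the first component of $L$ that does not vanish on the whole class. It is nonpositive on the class, so its stationary mean is negative. It is therefore not a drift, and must be the second component of a level $(U,\lambda,h)$. The preceding component vanishes, so $\one_U$ is constant on the class. The stationary mean is thus $0$ or $\lambda\cdot\bar r$. Hence $\lambda\cdot\bar r<0$.
\end{proof}

\hd{Fixing a response.}
The next lemma reduces the existence of a controller to the case where $\Min$ has no choice.

\begin{lemma}\label{lem:combine}
Suppose that all sets $Y(x)$ are nonempty. If there is a controller for $(D,x\mapsto\{\tau(x)\})$ for every $\tau\in\prod_{x\in D}Y(x)$, then there is a controller for $(D,Y)$.
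\end{lemma}

\begin{proof}
A controller for $\tau$ also works for every $\tau'$ that agrees with $\tau$ on its finitely many labels. These $\tau'$ form an open subset of the compact space $\prod_xY(x)$. So finitely many controllers suffice for all $\tau$. Keeping only their labels, we may assume that $D$ is finite.

We use induction on $\sum_x|Y(x)|$. If all $Y(x)$ are singletons, there is nothing to prove. Otherwise split some $Y(x)$ into nonempty parts $B_1,B_2$. By induction there are controllers $(Q_1,H_1)$ and $(Q_2,H_2)$ for the instances where $Y(x)$ is replaced by $B_1$ and by $B_2$. If one of them has no node labeled $x$, it is a controller for $(D,Y)$.

Otherwise let $Q$ consist of all $(q_1,q_2)\in Q_1\times Q_2$ in which at least one component is labeled $x$. If $q_i$ is not labeled $x$, the node takes the label of $q_i$, and only $q_i$ is updated. If both components are labeled $x$, so is the node, and an action in $B_i$ updates only $q_i$. In both cases the other component remains labeled $x$. So the successor is in $Q$ and has the label of the updated component. The function $H_1(q_1)+H_2(q_2)$ satisfies the required inequalities.
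\end{proof}

\hd{One level at a time.}
Let $X$ be a set of moves with at most one move for each pair. A \emph{controller for $X$} is a controller for the pairs of $X$, where $\Min$ plays the actions given by $X$. By the Poisson equation, to obtain one it suffices to find a finite-memory way of playing moves of $X$ that has a recurrent class with mean payoff $\bar r\ge0$.

\begin{lemma}\label{lem:step}
Let $X$ be a nonempty set of moves with at most one move for each pair. Suppose that for each $s$, the set of $p$ such that $(s,p)$ occurs in $X$ is convex. Then there is a controller for $X$, or there is a level $\ell$ that satisfies $\ell\preceq0$ on $X$ and does not vanish on all of $X$.
\end{lemma}

\begin{proof}
Draw an edge $s\to t$ if $\delta(e)(t)>0$ for some $e\in X$ from $s$. Suppose that $s$ is not reachable from $t$ for some edge $s\to t$. Then the level $(U,0,0)$ works, where $U$ is the set of states reachable from $t$.

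So assume that no edge leaves a strongly connected component. Let $U$ be a component that contains the source of a move. Then $\partial\one_U=0$ on $X$, and every state of $U$ has a move. Choose $s^*\in U$, with at least two moves if there is such a state.

A \emph{route} from $s\in U$ is a finite-memory procedure, with deterministic updates, that starts in $s$, plays moves of $X$, and almost surely stops, in $s^*$. Its expected length is finite, and its \emph{gain} is its expected total reward. Every state of $U$ has a route: play moves that can decrease the distance to $s^*$. An \emph{excursion} is a route from $s^*$. It may be empty, and it may visit $s^*$ several times. Let $C$ be the convex cone generated by the gains of excursions, and let $E$ be its linear span.

\hd{Case 1: $\operatorname{ri}C$ contains no nonnegative vector.}
Apply Lemma~\ref{lem:sep} with $P=\R^k_{\ge0}$. Both sets contain $0$, so we get $\lambda\ge0$ such that $\lambda\cdot\rho\le0$ for the gain $\rho$ of every excursion, with strict inequality for some excursion.

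For $s\in U$, let $h(s)>-\infty$ be the supremum of $\lambda\cdot\rho$ over the gains $\rho$ of routes from $s$. Then $h(s^*)=0$. A move followed by routes from its successors is a route, so
\[
h(s)\ge\lambda\cdot r(e)+\textstyle\sum_t\delta(e)(t)h(t)\qquad\text{for all $e\in X$ from $s\in U$.}
\]
Thus finiteness of $h$ propagates along edges from $s^*$ to all of $U$. Set $h=0$ outside $U$. The level $(U,\lambda,h)$ is $\preceq0$ on $X$. If it vanished on $X$, then telescoping would give $\lambda\cdot\rho=0$ for every excursion. So this level is as required.

\hd{Case 2: there is $y\in\operatorname{ri}C$ with $y\ge0$, and each state of $U$ has exactly one move.}
These moves form an irreducible Markov chain, with some mean payoff $\bar r$. The gain of an excursion is $\bar r$ times its expected length. Hence $y$ is a positive multiple of $\bar r$. So $\bar r\ge0$, and the chain is a controller.

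\hd{Case 3: there is $y\in\operatorname{ri}C$ with $y\ge0$, and $X$ has two pairs $(s^*,p)\neq(s^*,p')$.}
We choose excursions, coins, and debts, in this order, and then define a procedure that plays in phases.

\hd{Excursions.}
There are $J\ge1$ excursions whose gains $\rho_1,\dots,\rho_J$ span $E$ and satisfy $y=\sum_jy_j\rho_j$ with all $y_j>0$. Indeed, if we subtract from $y$ a small multiple of the sum of a finite spanning family of gains, the result is still in $C$.

\hd{Coins.}
Choose $a^*$ with $p(a^*)<p'(a^*)$. Say that $n$ independent draws from a mixed action \emph{succeed} if at least $n(p(a^*)+p'(a^*))/2$ of them equal $a^*$. Fix $n$ so large that success has probability below $1/3$ under $p$ and above $2/3$ under $p'$. By continuity, for each $\xi\in[1/3,2/3]$ there is a mixed action $p_\xi$ between $p$ and $p'$ with success probability exactly $\xi$. By convexity, $X$ contains a move $(s^*,p_\xi,b_\xi)$.

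\hd{Debts.}
Fix a route from each $t\in U$, with gain $g(t)$, and let $g=0$ outside $U$. A \emph{toss of $p_\xi$} plays the move $(s^*,p_\xi,b_\xi)$ and then the fixed route from the successor. Let $\mathrm{pr}$ be a linear projection of $\R^k$ onto $E$. If the actions in the first step of the toss are $a$ and $b$, then the toss \emph{records} the vector
\[
z(a,b)=\mathrm{pr}\Bigl(r(s^*,a,b)+\textstyle\sum_t\delta(s^*,a,b)(t)\,g(t)\Bigr).
\]
A toss is an excursion, so its gain lies in $E$ and is fixed by $\mathrm{pr}$. Hence the expected record of a toss equals its gain.

A \emph{debt} is a sum of $Jn$ vectors of the form $z(a,b)$. The set of debts is a finite subset of $E$, and it does not depend on which $p_\xi$ are tossed. So for $\kappa$ large enough, every debt $d$ has a representation
\[
\kappa y-d=\textstyle\sum_jc_j(d)\rho_j\qquad\text{with all }c_j(d)\ge1 .
\]
Write $c_j(d)=m_j(d)+3\xi_j(d)$, with $m_j(d)$ a nonnegative integer and $\xi_j(d)\in[1/3,2/3]$.

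\hd{Phases.}
A phase starts in $s^*$ with a debt $d$. For $j=1,\dots,J$, it tosses $p_{\xi_j(d)}$ exactly $n$ times. It then runs excursion $j$ exactly $m_j(d)+3$ times if the draws succeed, and $m_j(d)$ times otherwise. The debt $d'$ of the next phase is the sum of the $Jn$ records. This procedure has finite memory and deterministic updates.

Given $d$, the tosses of a phase have expected reward $\E[d'\mid d]$, and the rest of the phase has expected reward $\kappa y-d$. So $i$ consecutive phases have expected reward $i\kappa y+O(1)$. Take a recurrent class of the resulting Markov chain. Phases end almost surely, so the class contains the start of a phase. From there, the same expected reward equals $\bar r\,\E\theta_i+O(1)$, where $\theta_i\ge i$ is the total length of $i$ phases. Letting $i\to\infty$ gives $\bar r\ge0$, so the class is a controller.
\end{proof}

\hd{The duality.}
Let $W\subseteq S$, and let $K$ be a linear map from moves to real vectors. A pair $x=(s,p)$ is \emph{admissible} if $s\in W$ and $K(x,b)\succeq0$ for all $b$. An action $b$ is \emph{tight} for $x$ if $K(x,b)=0$.

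\begin{theorem}\label{thm:dich}
For all $W$ and $K$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a ranking $L$ such that for every pair $x$ with state in $W$, some $b$ satisfies $(K,L)(x,b)\prec0$.
\item[(b)] There is a controller for the admissible pairs and their tight actions.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (b) fails. Every admissible pair has a tight action, since otherwise it would form a controller with one node. By Lemma~\ref{lem:combine}, there is a choice $\tau$ of tight actions that has no controller.

For a ranking $L$, let $D_L$ be the set of pairs $x$ with state in $W$ such that $(K,L)(x,b)\succeq0$ for all $b$. These pairs are admissible. For each state they form a convex set, because the vectors $\succeq0$ form a convex cone. Let $X_L=\{(x,\tau(x)):x\in D_L\}$.

We start with the empty ranking, and maintain the property that $L$ vanishes on $X_L$. If $X_L$ is empty, then (a) holds. Otherwise, since $X_L$ has no controller, Lemma~\ref{lem:step} gives a level $\ell$. Let $L'=(L,\ell)$. Then $X_{L'}\subseteq X_L$, and $K$ and $L$ vanish on this set. So on $X_{L'}$ we have both $\ell\succeq0$ and $\ell\preceq0$, and $L'$ vanishes on $X_{L'}$.

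The map $\ell$ is linear and does not vanish on $X_L$. Hence the span of $X_{L'}$ in $\R^{S\times A\times B}$ is smaller than the span of $X_L$. As moves are nonzero vectors, the process ends after at most $N$ levels.
\end{proof}

\section{Generalized Mean-Payoff Objectives with Finite Memory}\label{sec:fin}

We characterize the value, and then the states where it is attained. The complexity bounds follow.

\subsection{The finite-memory value}

A function $w:S\to[0,1]$ is a \emph{bound} if there is a ranking $L$ such that
\begin{equation}\label{eq:bound}
\text{for all $s$ with $w(s)<1$ and all $p$, there is $b$ with }(\partial w,L)(s,p,b)\prec0 .
\end{equation}

\begin{theorem}\label{thm:value}
The four variants of the finite-memory value coincide, and they equal the least bound. There is a response $\tau$ such that $\Prb^{\sigma,\tau}_s(\MS)\le v(s)$ for all states $s$ and all finite-memory strategies $\sigma$.
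\end{theorem}

\begin{proof}
It suffices to prove the following two claims.

\hd{Every bound $w$ is enforced by a response.}
Let $\tau$ choose $b$ as in~\eqref{eq:bound}, and arbitrarily where $w(s)=1$. Then $\partial w\le0$ on all moves of $\tau$. Fix a finite-memory strategy $\sigma$. On a recurrent class of the resulting chain, $\partial w$ vanishes and $w$ is constant. If this constant is below $1$, then $\MS$ fails almost surely in the class, by Lemma~\ref{lem:rank}. Since $w(s_t)$ is a nonnegative supermartingale, the classes with $w=1$ are reached from $s$ with probability at most $w(s)$. Hence $\Prb^{\sigma,\tau}_s(\MS)\le w(s)$.

\hd{The function $v$ is a bound.}
Apply Theorem~\ref{thm:dich} with $W=\{s:v(s)<1\}$ and $K=\partial v$. We have to exclude~(b), so suppose that there is a controller. Let $c<1$ be the largest value of $v(s_q)$ over its nodes. Tight actions preserve the expectation of $v$, so all successors of a node of value $c$ have value $c$. There are finitely many labels, so there is $\eta>0$ with $\partial v(x_q,b)\ge\eta$ whenever $b$ is not tight for $x_q$.

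Let $\Max$ follow the controller from a node of value $c$ until $\Min$ plays an action that is not tight. From the next state $t$, he uses a finite-memory strategy that guarantees $v(t)-\eta/2$. Given the history and that action of $\Min$, he wins with probability at least $c+\eta/2$. If $\Min$ plays only tight actions, Lemma~\ref{lem:ctrl} applies. So this finite-memory strategy guarantees $\min(1,c+\eta/2)>c$ from a state of value $c$, a contradiction.
\end{proof}

In a perfect-information game, a response is a pure memoryless strategy. Theorem~\ref{thm:value} then gives the memoryless optimal strategy of $\Min$ found in~\cite{CD16}. In general, $\Min$ has to know the mixed action of $\Max$.

\begin{remark}\label{rem:nodet}
Consider the classical bit-prediction game. It has one state, actions $a,b\in\{0,1\}$, and rewards $r_j(a,b)=\one[a=b]-\one[j=b]$ for $j\in\{0,1\}$. We have $(r_0+r_1)(p,b)=2p(b)-1$, which is negative for some $b$ unless $p$ is uniform. For uniform $p$ it is zero, and $r_0(p,0)=-1/2$. So the two levels with $U=S$ and $\lambda=(1,1),(1,0)$ show that $v=0$. However, against any finite-memory strategy of $\Min$, player $\Max$ can track its memory and predict the more likely bit. This wins almost surely. Thus the game is not determined under finite-memory strategies.
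\end{remark}

\subsection{Existence of optimal strategies}

Let $w$ be a bound. An \emph{obstruction} for $w$ is a chain $\emptyset=T_0\subsetneq\dots\subsetneq T_m\subseteq\{s:w(s)>0\}$ together with rankings $L_1,\dots,L_m$, where $m\ge0$. We require that for all $s\in T_i\setminus T_{i-1}$ and all $p$, some move $e=(s,p,b)$ satisfies
\begin{equation}\label{eq:obs}
\bigl(\partial w(e),\ -\delta(e)(T_{i-1}),\ \delta(e)(S\setminus T_i),\ L_i(e)\bigr)\prec0 .
\end{equation}
The obstruction \emph{covers} the states of $T_m$.

\begin{lemma}\label{lem:opt}
The following assertions hold in all four variants.
\begin{enumerate}
\item If an obstruction for a bound $w$ covers $s$, then no finite-memory strategy guarantees $w(s)$ from $s$.
\item There is an obstruction for $v$ such that, from each state $s$ that it does not cover, some finite-memory strategy guarantees $v(s)$.
\end{enumerate}
\end{lemma}

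\begin{proof}
\emph{First assertion.}
Fix a strategy with finite memory $M$. For $q\in S\times M$, let $u(q)$ be the infimum of the probability of $\MS$ from $q$ over the finite-memory strategies of $\Min$. If $q$ has state $s$, then $u(q)\le w(s)$ by Theorem~\ref{thm:value}. Call $q$ \emph{exact} if equality holds. If $q$ is exact and has pair $(s,p)$, then for every $b$,
\[
w(s)=u(q)\le\E[u(q')\mid q,b]\le w(s)+\partial w(s,p,b).
\]
So $\partial w(s,p,b)\ge0$, and in case of equality all successors of $q$ under $b$ are exact.

Suppose by induction that no exact node has its state in $T_{i-1}$. Suppose that $q$ is exact with state $s\in T_i\setminus T_{i-1}$, and let $\Min$ respond as in~\eqref{eq:obs}. The first component must be $0$, so the successors are exact, and the second component is $0$. The third is nonnegative, so it is $0$ too, and $L_i(e)\prec0$. Thus the chain stays among exact nodes with states in $T_i\setminus T_{i-1}$. Lemma~\ref{lem:rank} gives $u(q)=0<w(s)$, a contradiction.

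\hd{Second assertion: the controllers.}
Take an obstruction for $v$ that cannot be extended, and let $T$ be the set it covers. Let $R_0=\{s:v(s)=0\}$ and $W_1=S\setminus(T\cup R_0)$. While $W_i$ is nonempty, apply Theorem~\ref{thm:dich} to $W_i$ and
\[
K(e)=\bigl(\partial v(e),\ -\delta(e)(T),\ \delta(e)(S\setminus(T\cup W_i))\bigr).
\]
Alternative (a) would extend the obstruction by the set $T\cup W_i$. So there is a controller $Q_i$. Let $R_i\subseteq W_i$ be the nonempty set of its states, and let $W_{i+1}=W_i\setminus R_i$. The sets $R_0,R_1,\dots$ partition $S\setminus T$.

At a node of $Q_i$ we have $K\succeq0$, so each action of $\Min$ is of one of three kinds:
\begin{enumerate}
\item[(i)] it is tight;
\item[(ii)] it has $\partial v=0$, avoids $T$, and leads to $R_0\cup\dots\cup R_{i-1}$ with positive probability;
\item[(iii)] it has $\partial v>0$.
\end{enumerate}
Let $\eta>0$ be a lower bound on the finitely many probabilities in (ii) and drifts in (iii).

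\hd{Second assertion: the strategy.}
In a state of $R_i$ with $i\ge1$, player $\Max$ starts $Q_i$ in a node with that state. He follows $Q_i$ while the actions are tight. After an action of kind (ii), he restarts by the same rule from the next state. After an action of kind (iii), he switches permanently to a finite-memory strategy that guarantees $v(t)-\eta$ from the next state $t$. If he starts or restarts in $R_0$, he plays a fixed memoryless strategy forever.

Almost surely there are finitely many restarts. Indeed, consider the plays where $i$ is the least index such that $Q_i$ is left infinitely often. By the conditional Borel--Cantelli lemma, almost all of them restart infinitely often in $R_0\cup\dots\cup R_{i-1}$, which is impossible.

Let $\theta$ be the first time at which the state is in $R_0$ or $\Min$ plays an action of kind (iii). Then $v(s_{\min(t,\theta)})$ is a bounded martingale. Given the history up to a finite $\theta$ and the action $b_\theta$, the objective $\MI$ has probability at least $v(s_\theta)$. On the event $\theta=\infty$ it holds almost surely, by Lemma~\ref{lem:ctrl}. So its probability is at least $\E\lim_tv(s_{\min(t,\theta)})=v(s_0)$.
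\end{proof}

\subsection{Complexity}

\bd{Upper bound.}
Conditions \eqref{eq:bound} and \eqref{eq:obs} quantify universally over mixed actions. We remove this quantifier by linear programming duality.

\begin{lemma}\label{lem:lp}
For linear maps $\Gamma_b:\R^A\to\R^d$ $(b\in B)$, the statement ``for all $p\in\Delta(A)$ there is $b$ with $\Gamma_b(p)\prec0$'' is equivalent to an existential formula in their coefficients. The formula can be computed in time polynomial in $|A|$, $|B|$, and $d$.
\end{lemma}

\begin{proof}
The statement says that the set $P=\{p\in\Delta(A):\Gamma_b(p)\succeq0\text{ for all }b\}$ is empty. For $\iota\in\{1,\dots,d\}^B$, consider the polytope
\[
P_\iota=\{p\in\Delta(A):\Gamma_{b,i}(p)\ge0\text{ for all $b$ and all $i\le\iota_b$}\}.
\]
Start with $\iota=(1,\dots,1)$. A \emph{step} increments some $\iota_b<d$ such that $\Gamma_{b,\iota_b}\le0$ on $P_\iota$. Steps preserve two properties: $\Gamma_{b,i}$ vanishes on $P_\iota$ for all $i<\iota_b$, and $P\subseteq P_\iota$.

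Suppose that no step is possible and $P_\iota\ne\emptyset$. For each $b$ with $\iota_b<d$, the form $\Gamma_{b,\iota_b}$ is nonnegative on $P_\iota$ and positive somewhere on it. It is then positive on $\operatorname{ri}P_\iota$. Hence $\operatorname{ri}P_\iota\subseteq P$.

Therefore $P$ is empty if and only if some sequence of at most $d|B|$ steps ends with $P_\iota=\emptyset$. The condition for each step, and the final emptiness, each say that a system of linear inequalities is infeasible. The formula guesses the steps with $0/1$ variables, and guesses Farkas multipliers for each system.
\end{proof}

\bd{Lower bound.}
In a one-state game, $\Min$ wins if he has a mixed action that makes some weighted sum of the rewards negative against every action. This condition is bilinear in the weights and the mixed action. We encode quadratic equations in it, with a gap that lets $\Max$ win with finite memory when they have no solution.

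\begin{lemma}\label{lem:hard}
It is $\AR$-hard to distinguish one-state games where $\Max$ wins $\MI$ almost surely with finite memory from one-state games where $\MI$ has value $0$ even with infinite memory.
\end{lemma}

\begin{proof}
It is $\ER$-hard to decide whether integer polynomials of degree at most $2$ have a common zero in the unit ball~\cite{Sch13}. We express the ball constraint by an equation with a slack variable, and then translate and scale. This gives integer polynomials $f_1,\dots,f_m$ of degree at most $2$ whose common real zeros, if any, lie in $[0,\frac1{2n}]^n$. Let $c$ be $1$ plus the sum of the absolute values of all their coefficients.

An integer polynomial of degree at most $4$ with $b$-bit coefficients that is positive on the simplex $\{x\in\R^n_{\ge0}:\sum_jx_j\le1\}$ is at least $2^{-b2^{O(n)}}$ there~\cite{JP10}. Apply this to $\sum_if_i^2$. We can thus compute a polynomially bounded $l$ such that, if there is no common zero, then $\max_i|f_i|>c\,4^{-2^l}$ on that simplex.

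\hd{A bi-affine system.}
Let $z=(x,u_0,\dots,u_l)$ and $z'=(x',u'_0,\dots,u'_l)$ range over the simplex $Z$ of nonnegative vectors with sum at most~$1$. Obtain $\hat f_i(x,x')$ from $f_i$ by priming one factor of each quadratic monomial. Consider the inequalities
\[
u_0,u_0'<\tfrac14,\qquad u_{i+1},u'_{i+1}<u_iu'_i\ \ (i<l),\qquad \pm(x_j-x_j')<u_l,\qquad \pm\hat f_i(x,x')<u_l .
\]
Write them as $F_a(z,z')<0$ for $a\in A$. Each $F_a$ is affine in $z$ and affine in $z'$.

A common zero $x$ gives a solution, with $x'=x$ and $u_i=u_i'=8^{-3^i}$. Conversely, a solution of the \emph{non-strict} system has $u_l\le4^{-2^l}$ and $|f_i(x)|\le c\,u_l$ for all $i$. By the choice of $l$, a common zero then exists.

\hd{The game.}
The actions of $\Max$ are the indices $a$. The dimensions $j$ and the actions $b$ of $\Min$ are the vertices of $Z$, and $r_j(a,b)=F_a(j,b)$, up to a positive scaling. If $\lambda$ and $q$ are the barycentric coordinates of $z$ and $z'$, then $\sum_bq(b)\,\lambda\cdot r(a,b)=F_a(z,z')$.

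Suppose that there is a common zero, and take $\lambda,q$ from a strict solution. If $\Min$ always plays $q$, the averages of $\lambda\cdot r$ almost surely have negative $\limsup$. So $\MI$ has probability $0$ under every strategy of $\Max$.

Suppose that there is no common zero. Then $\max_aF_a>0$ on $Z\times Z$. By the minimax theorem, for every nonzero $\lambda\ge0$ there is $p$ with $\lambda\cdot r(p,b)>0$ for all $b$. In a one-state game all drifts vanish, so every component of a ranking has the form $\lambda\cdot r$ with $\lambda\ge0$. Taking the first nonzero $\lambda$, if there is one, we find $p$ with $L(p,b)\succeq0$ for all $b$. So (a) fails in Theorem~\ref{thm:dich} for $W=S$ and $K=0$. The controller given by (b) handles all actions of $\Min$, and it wins almost surely by Lemma~\ref{lem:ctrl}.
\end{proof}

The lemma also applies to games with rewards on states and deterministic transitions. It suffices to insert, for each $(a,b)$, an intermediate state that carries the reward.

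\begin{theorem}\label{thm:main}
For concurrent stochastic games with objective $\MI$ or $\MS$, where $\Max$ uses finite-memory strategies and $\Min$ uses finite-memory or arbitrary strategies, the value, value-strategy, and almost-sure problems are $\AR$-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:value}, we have $v(s)<\alpha$ if and only if some bound $w$ has $w(s)<\alpha$. By Lemma~\ref{lem:opt}, no finite-memory strategy guarantees $\alpha$ from $s$ if and only if some bound $w$ has $w(s)<\alpha$, or has $w(s)=\alpha$ and an obstruction that covers $s$.

A bound and an obstruction are described by polynomially many real and $0/1$ variables. The coefficients of the linear maps in \eqref{eq:bound} and \eqref{eq:obs} are polynomials in these variables. Applying Lemma~\ref{lem:lp} at each state turns both conditions into existential sentences of polynomial size. This gives membership in $\AR$. Hardness follows from Lemma~\ref{lem:hard}, since the four values coincide.
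\end{proof}

\section{Generalized Mean-Payoff Objectives with Infinite Memory}\label{sec:inf}

Let $v_\infty$ be the value of $\Omega\in\{\MI,\MS\}$ when both players use arbitrary strategies.

\hd{Key ideas.}
Player $\Max$ has to make up deficits in the rewards while losing almost none of his winning probability. We express this trade-off by one-dimensional games, whose payoff adds a candidate value function to a weighted sum of the rewards.

\subsection{Reduction to one-dimensional games}

Let $\G^+$ be $\G$ with an extra action by which $\Max$ \emph{resigns}. It leads to an absorbing state $\bot$. The rewards for resigning and in $\bot$ are $0$, and every $w\in\R^S$ is extended by $w(\bot)=0$. For $\mu\in\R^k$ and $\beta\in(0,1)$, let $V_\beta(w,\mu)$ be the value vector of $\G^+$ with the discounted payoff
\[
\E\sum_{t\ge0}\beta(1-\beta)^tg_t,\qquad\text{where } g_t=w(s_t)+\mu\cdot r(s_t,a_t,b_t).
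\]
We use the following known results.
\begin{enumerate}
\item[(F1)] Discounted games have optimal memoryless randomized strategies, and $V_\beta$ is the unique solution of Shapley's equations~\cite{Sha53}. So $V_\beta(w,\mu)$ is semialgebraic in $(\beta,w,\mu)$, and its graph is defined by an existential formula of polynomial size.
\item[(F2)] The limit $V=\lim_{\beta\to0}V_\beta$ exists~\cite{BK76}. For every $\epsilon>0$ and $s$, player $\Min$ has a strategy that ensures $\E\limsup_n\frac1n\sum_{t<n}g_t\le V(w,\mu)(s)+\epsilon$ from $s$~\cite{MN81}.
\item[(F3)] For every $\epsilon>0$, player $\Max$ has a strategy in $\G$ whose continuation after any history, ending in a state $t$, guarantees $v_\infty(t)-\epsilon$~\cite[Proposition 11]{Mas15}.
\end{enumerate}
The maps $V_\beta$ and $V$ are monotone in $w$, positively homogeneous, and $1$-Lipschitz for the norm $\|w\|_\infty+\|\mu\|_1$. So the convergence is uniform on the unit ball. The largest error on the ball is a semialgebraic function of $\beta$ that tends to $0$. Hence there is $\gamma>0$ such that for all small $\beta$ and all $w,\mu$,
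\begin{equation}\label{eq:rate}
\|V_\beta(w,\mu)-V(w,\mu)\|_\infty\le\beta^\gamma(\|w\|_\infty+\|\mu\|_1).
\end{equation}

Let $\Lambda=\R^k_{\ge0}$ if $\Omega=\MI$. Let $\Lambda$ be the union of the $k$ nonnegative half-axes if $\Omega=\MS$. Define
\[
F(w)(s)=\inf_{\mu\in\Lambda}V(w,\mu)(s).
\]
The map $F$ is monotone and $1$-Lipschitz. It maps $[0,1]^S$ to itself, because $\Max$ can resign and $0\in\Lambda$.

\begin{lemma}\label{lem:gfp}
The value $v_\infty$ is the greatest $w\in[0,1]^S$ with $w\le F(w)$.
\end{lemma}

\begin{proof}
\emph{The value satisfies the inequality.}
Let $\epsilon>0$ be smaller than all positive entries of $v_\infty$, and take $\sigma$ from (F3). In $\G^+$, let $\Max$ follow $\sigma$ from $s$ and resign in the first state of value $0$. Fix $\mu\in\Lambda$ and a strategy of $\Min$. Until a state of value $0$ is reached, the conditional probability of $\Omega$ under $\sigma$ is bounded away from $0$. By L\'evy's zero-one law, almost surely $\Max$ resigns or $\Omega$ holds. In both cases the averages of $\mu\cdot r$ have nonnegative $\limsup$.

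Let $y=\liminf_tv_\infty(s_t)$, and let $y_t$ be its conditional expectation given the history up to $s_t$. Since $y_t\to y$ almost surely, the first time $\theta$ with $v_\infty(s_\theta)\le y_\theta+\epsilon$ is almost surely finite. It is no later than the first visit to a state of value $0$. At time $\theta$, player $\Min$ could switch to a nearly best reply to the continuation of $\sigma$. Hence
\[
v_\infty(s)-\epsilon\le\E v_\infty(s_\theta)\le\E y+\epsilon .
\]
For $w=v_\infty$ we obtain $\E\limsup_n\frac1n\sum_{t<n}g_t\ge\E y\ge v_\infty(s)-2\epsilon$. By (F2), and since $\epsilon$ is arbitrarily small, $V(v_\infty,\mu)\ge v_\infty$.

\hd{A strategy for $\MI$.}
Let $w\le F(w)$ and $\epsilon>0$. Player $\Max$ plays $\G^+$ from $s$ in blocks numbered $i=i_0,i_0+1,\dots$, where $i_0$ is large. Fix $c\ge\max(1,2/\gamma)$ and put
\[
T_i=i^c,\qquad\beta_i=1/(1+T_i),\qquad\eta_i=i^{-3/2}\,T_i^{-2}.
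\]
Let $t_i$ be the state at the start of block $i$, and let $\rho_i$ be the total reward in that block. Let $d_i=\max(0,-\sum_{j<i}\rho_j)$, taken componentwise, be the deficit at its start. Put $\mu_i=2\eta_iT_id_i$.

In block $i$, player $\Max$ plays optimally for $V_{\beta_i}(w,\mu_i)$. Before each step he ends the block with probability $\beta_i$. (By Kuhn's theorem, these extra coins can be absorbed into a randomized strategy.) The block lengths are independent, with mean $T_i$ and second moment at most $3T_i^2$. The discounted payoff of the block equals the expectation of $w(t_{i+1})+\mu_i\cdot\rho_i/T_i$. Write $\E_i$ for the expectation given the past at the start of block $i$. By~\eqref{eq:rate} and $w\le F(w)$,
\[
\E_i\bigl[w(t_{i+1})+2\eta_i\,d_i\cdot\rho_i\bigr]\ge w(t_i)-i^{-2}(1+\|\mu_i\|_1).
\]
We also have $\eta_{i+1}\le\eta_i$ and $\|d_{i+1}\|_2^2\le\|d_i\|_2^2-2d_i\cdot\rho_i+\|\rho_i\|_2^2$. So $\Phi_i=1-w(t_i)+\eta_i\|d_i\|_2^2\ge0$ satisfies
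\[
\E_i\Phi_{i+1}\le\Phi_i+\epsilon_i,\qquad\text{where }\epsilon_i=3k\,i^{-3/2}+i^{-2}(1+\|\mu_i\|_1).
\]
The expected time before block $i$ is at most $iT_i$, so $\E\|\mu_i\|_1\le2k$. Thus $\E\sum_i\epsilon_i\le\epsilon$ for $i_0$ large, whatever $\Min$ does.

The supermartingale $\Phi_i-\sum_{j<i}\epsilon_j$ has an integrable lower bound, so it converges almost surely. Hence $\|d_i\|_2=O(i^{c+3/4})$ almost surely. By Chebyshev's inequality and the Borel--Cantelli lemma, block $i$ almost surely has length $O(i^{c+3/4})$. By Kolmogorov's strong law, the time before block $i$ is almost surely asymptotic to $i^{c+1}/(c+1)$. Therefore $\MI$ holds almost surely in $\G^+$.

By optional stopping, every almost surely finite stopping index $\iota$ satisfies
\begin{equation}\label{eq:loss}
\E\,w(t_\iota)\ge w(s)-\epsilon .
\end{equation}
Since $w(\bot)=0$ and $w\le1$, the probability of never resigning is at least $w(s)-\epsilon$. In $\G$, player $\Max$ plays arbitrarily instead of resigning. This shows $v_\infty\ge w$.

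\hd{A strategy for $\MS$.}
Here $w\le F(w)$ lets us apply the construction above to each dimension separately. Player $\Max$ plays in stages $n=1,2,\dots$, cycling through the dimensions. In stage $n$ he uses the strategy for the current dimension $j$, with error $\epsilon2^{-n}$. The stage ends at the first end of a block where the whole play has length at least $n$ and average reward at least $-1/n$ in dimension $j$. Every stage ends almost surely, so $\MS$ holds almost surely in $\G^+$. By~\eqref{eq:loss}, the probability of never resigning is again at least $w(s)-\epsilon$.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:inf}
For concurrent stochastic games under infinite-memory strategies, the value problem is $\AR$-complete for $\MI$, and it is in $\AR$ for $\MS$.
\end{theorem}

\begin{proof}
Hardness follows from Lemma~\ref{lem:hard}. For the upper bound, call $u\in[0,1]^S$ \emph{strict} if $F(u)(t)<u(t)$ whenever $u(t)<1$. We first show that $v_\infty(s)<\alpha$ if and only if some strict $u$ has $u(s)<\alpha$.

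\hd{Strict functions.}
Let $u$ be strict, and suppose that $v_\infty-u$ has a positive maximum $d$, attained at $t$. Then $u(t)<1$, and
\[
v_\infty(t)\le F(v_\infty)(t)\le F(u)(t)+d<u(t)+d=v_\infty(t),
\]
a contradiction. So $v_\infty\le u$.

Conversely, for $\epsilon>0$ let $u_\epsilon$ be the greatest fixed point of the monotone map $u\mapsto\min(1,F(u)+\epsilon)$ on $[0,1]^S$. It is strict. As $\epsilon$ decreases to $0$, it decreases to a fixed point of $F$, which is at most $v_\infty$ by Lemma~\ref{lem:gfp}. This proves the equivalence.

\hd{An existential sentence.}
Let $\Psi(\epsilon,\beta)$ say that there are $u\in[0,1]^S$ with $u(s)<\alpha$, and $\mu_t\in\Lambda$ with $\|\mu_t\|_1\le1/\epsilon$ for each $t\in S$, such that
\[
u(t)=1\quad\text{or}\quad V_\beta(u,\mu_t)(t)\le u(t)-\epsilon\qquad\text{for all }t\in S .
\]
By (F1), this is an existential formula of polynomial size. If $v_\infty(s)<\alpha$, then $\Psi$ holds for all small enough $\epsilon,\beta>0$. Otherwise, by~\eqref{eq:rate}, for each $\epsilon>0$ it fails for all small enough $\beta>0$.

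We remove the limits by repeated squaring, as in~\cite{BC09}. By quantifier elimination~\cite[Chapter 14]{BPR06}, the truth of $\Psi$ is determined by the signs of integer polynomials in $(\epsilon,\beta)$ whose degrees and coefficient bit sizes are at most $D=2^m$, for a computable and polynomially bounded $m$. These signs are constant on the region $0<\epsilon\le2^{-4D}$, $0<\beta\le\epsilon^{2D}$. Indeed, the term of least degree in $\beta$, and then in $\epsilon$, dominates the sum of all other terms there. So $v_\infty(s)<\alpha$ if and only if $\Psi$ holds at $\epsilon=2^{-4D}$ and $\beta=\epsilon^{2D}$. These two numbers are defined by $O(m)$ quadratic equations.
\end{proof}

\section{Conclusion}

We have shown that generalized mean-payoff games remain decidable when the players move simultaneously. Under finite-memory strategies, the value, value-strategy, and almost-sure problems are all $\AR$-complete. Under infinite-memory strategies we have treated only the value problem, and we have no matching lower bound for $\MS$. Since Lemma~\ref{lem:combine} uses compactness, we obtain no explicit bound on the memory that $\Max$ needs in concurrent games. We leave these questions open.

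\begin{thebibliography}{99}\small

\bibitem{ACN18} S.~Agrawal, K.~Chatterjee, and P.~Novotn\'y. Lexicographic ranking supermartingales: an efficient approach to termination of probabilistic programs. In \emph{POPL}, 2018.

\bibitem{AC26} A.~Asadi and K.~Chatterjee. The computational complexity of concurrent stochastic games: exact value and approximation. arXiv:2611.30447, 2026.

\bibitem{BPR06} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{BK76} T.~Bewley and E.~Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.}, 1, 1976.

\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6, 1956.

\bibitem{BC09} P.~B\"urgisser and F.~Cucker. Exotic quantifiers, complexity classes, and complete problems. \emph{Found. Comput. Math.}, 9, 2009.

\bibitem{Can88} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC}, 1988.

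\bibitem{CD16} K.~Chatterjee and L.~Doyen. Perfect-information stochastic games with generalized mean-payoff objectives. In \emph{LICS}, 2016. arXiv:1604.06376.

\bibitem{CI15} K.~Chatterjee and R.~Ibsen-Jensen. The value 1 problem under finite-memory strategies for concurrent mean-payoff games. In \emph{SODA}, 2015.

\bibitem{CJLS17} T.~Colcombet, M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz. Perfect half space games. In \emph{LICS}, 2017.

\bibitem{FLP18} J.~Flesch, R.~Laraki, and V.~Perchet. Approachability of convex sets in generalized quitting games. \emph{Games Econ. Behav.}, 108, 2018.

\bibitem{GK23} H.~Gimbert and E.~Kelmendi. Submixing and shift-invariant stochastic games. \emph{Int. J. Game Theory}, 52, 2023. arXiv:1401.6575.

\bibitem{Han19} K.~A.~Hansen. The real computational complexity of minmax value and equilibrium refinements in multi-player games. \emph{Theory Comput. Syst.}, 63, 2019.

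\bibitem{JP10} G.~Jeronimo and D.~Perrucci. On the minimum of a positive polynomial over the standard simplex. \emph{J. Symbolic Comput.}, 45, 2010.

\bibitem{Kop06} E.~Kopczy\'nski. Half-positional determinacy of infinite games. In \emph{ICALP}, 2006.

\bibitem{KS88} S.~R.~Kosaraju and G.~F.~Sullivan. Detecting cycles in dynamic graphs in polynomial time. In \emph{STOC}, 1988.

\bibitem{LS09} E.~Lehrer and E.~Solan. Approachability with bounded memory. \emph{Games Econ. Behav.}, 66, 2009.

\bibitem{MT09} S.~Mannor and J.~N.~Tsitsiklis. Approachability in repeated games: computational aspects and a Stackelberg variant. \emph{Games Econ. Behav.}, 66, 2009.

\bibitem{Mas15} A.~Mashiah-Yaakovi. Correlated equilibria in stochastic games with Borel measurable payoffs. \emph{Dyn. Games Appl.}, 5, 2015.

\bibitem{MN81} J.-F.~Mertens and A.~Neyman. Stochastic games. \emph{Int. J. Game Theory}, 10, 1981.

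\bibitem{Mil06} E.~Milman. Approachable sets of vector payoffs in stochastic games. \emph{Games Econ. Behav.}, 56, 2006.

\bibitem{Roc70} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sch13} M.~Schaefer. Realizability of graphs and linkages. In \emph{Thirty Essays on Geometric Graph Theory}. Springer, 2013.

\bibitem{Sha53} L.~S.~Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA}, 39, 1953.

\bibitem{SS93} N.~Shimkin and A.~Shwartz. Guaranteed performance regions in Markovian systems with competing decision makers. \emph{IEEE Trans. Automat. Control}, 38, 1993.

\bibitem{VCD15} Y.~Velner, K.~Chatterjee, L.~Doyen, T.~A.~Henzinger, A.~Rabinovich, and J.-F.~Raskin. The complexity of multi-mean-payoff and multi-energy games. \emph{Inf. Comput.}, 241, 2015.

\end{thebibliography}
\end{document}
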